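\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Halving the exponent for cliques and near-cliques in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The expander mixing lemma finds a $K_k$ in an $(n,d,\lambda)$-graph of density $p$ when $\lambda/d$ is below roughly $p^{k}$, while the known $K_k$-free constructions only reach $\lambda/d\approx p^{k/2}$.
We prove that the exponent $(1/2+o(1))k$ suffices for $K_k$ at every fixed density above $1/2$, and in sparse graphs for every $k$-vertex graph of chromatic number $o(k)$.
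\end{abstract}

\section{Introduction}
A basic problem about pseudorandom graphs is to decide which subgraphs are forced by pseudorandomness alone.
An overview of the area is given by Krivelevich and Sudakov \cite{KS}.

The usual way to quantify pseudorandomness is spectral.
An \textit{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices in which all eigenvalues but the largest lie in $[-\lambda,\lambda]$, and we write $p=d/n$ for its density.
Unless $p$ is close to $1$ we have $\lambda=\Omega(\sqrt d)$, and families with $\lambda=O(\sqrt d)$ are called \textit{optimally pseudorandom}.

Choosing vertices one at a time with the help of the expander mixing lemma produces a $K_k$ once $\lambda/d\le c_kp^{k-2}$.
Hence an optimally pseudorandom $K_k$-free graph has
\[p=O\left(n^{-1/(2k-3)}\right).\]
This is tight for $k=3$ by Alon \cite{Alon} and for $k=4$ by Han, Ihringer and Van Maldeghem \cite{HIVM}.
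For general $k$, Bishnoi, Ihringer and Pepe \cite{BIP}, improving on Alon and Krivelevich \cite{AK}, constructed examples with $p=\Theta(n^{-1/(k-1)})$.
The same factor of $2$ appears at constant density.
There the mixing argument, which goes back to Thomason \cite{Thomason}, gives cliques of order about $\frac12\log_{1/p}n$, whereas the graphs of \cite{BIP} over a fixed field have clique number about $\log_{1/p}n$.
The argument stops halfway because it says nothing about common neighbourhoods with fewer than about $\sqrt n$ vertices.

We show how to control such neighbourhoods, and gain the full factor of $2$ in three situations.
First, every optimally pseudorandom graph of fixed density $p>1/2$ has a clique of order
\[\log_{1/p}n-O(\log\log n).\]
We also obtain at least the expected number of these cliques, asymptotically, and for this the threshold $1/2$ is best possible.
Second, in sparse optimally pseudorandom graphs, density $n^{-1/((1+o(1))k)}$ forces every $k$-vertex graph of chromatic number $o(k)$.
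For the join of such a graph with a large independent set this exponent is asymptotically sharp.
Third, density $n^{-1/(k+O(1))}$ forces $K_k$ itself if all sets of at most four vertices have nearly the right number of common neighbours.

These results fall short of the original problem.
For $K_k$ itself, with $p\le1/2$ and only a spectral assumption, we do not improve on the mixing lemma.

\section{Embedding}

Let $G$ be a graph with vertex set $V$, $|V|=n$, and adjacency matrix $A$.
Loops are allowed unless we say otherwise.
Let $0<p<1$, $u=1/p$ and
\[f(x,y)=uA(x,y)-1.\]
Thus $|f|\le u$ and $1+f\in\{0,u\}$.
Given a nonempty set $U\subseteq V$, all averages are over independent uniform elements of $U$.
For a tuple $x=(x_1,\dots,x_a)\in U^a$ and a function $h:U\to\mathbb R$ put
\[[x;h]=\EE_y\,h(y)\prod_{i=1}^af(x_i,y),\qquad [x]=[x;1].\]
The signed count of $K_{a,b}$ with vertex weights $g$ and $h$ can be evaluated from either side:
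\begin{equation}\label{eq:swap}
t_{a,b}(g,h)=\EE_{x\in U^a}\,[x;h]^b\prod_{i}g(x_i)=\EE_{y\in U^b}\,[y;g]^a\prod_{l}h(y_l).
\end{equation}
In particular, for even $a$ and $b$ it is nonnegative and increasing in nonnegative $g$ and $h$.
Fix an even integer $L\ge4$.
In place of $\lambda$ we follow the two quantities
\begin{align*}
P(U)&=t_{L,L}(1,1)=\EE_{x\in U^L}[x]^L,\\
Q(U)&=t_{2,L}(1,1)=\EE_{x\in U^2}[x]^L=\EE_{y\in U^L}[y]^2.
\end{align*}

\begin{remark}
The count $t_{2,2}$ is the classical measure of quasirandomness of Chung, Graham and Wilson \cite{CGW}.
Larger counts $t_{a,b}$, known as grid norms, were used by Kelley, Lovett and Meka \cite{KLM}, and for graph counting by Filmus, Hatami, Hosseini and Kelman \cite{FHHK}.
The use of $4$-cycle counts to pass regularity on to neighbourhoods appears in \cite{ABSS,CFZ}.
What matters below is the exact rate at which $P$ and $Q$ grow under this operation.
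\end{remark}

\begin{remark}
For independent sets in sparse graphs, Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} reached the analogue of $\log_{1/p}n$ under a bound on the maximum codegree.
At density $1/2$, Ramsey-theoretic arguments give a clique or an independent set of order $(1-o(1))\log_{2.936}n$, see Kim, Yip and Yoo \cite{KYY}.
For a complete multipartite graph with $k$ vertices and parts of size $m$, the counting lemma of Conlon, Fox and Zhao \cite{CFZ} needs $\lambda/d\le p^{k-O(m)}$.
See \cite{LMM} for the corresponding Tur\'an problem.
\end{remark}

Let $0<\sigma<1$ and $\eta=\sigma^{2/L^3}$.
A pair $(M,N)$ of positive numbers is \textit{balanced} if $N^2\le\sigma M$ and $M\le\sigma N$, which forces $N\le\sigma^2$.
In the next three lemmas $(M,N)$ is balanced and $U$ is \textit{good}, meaning that $P(U)\le M$ and $Q(U)\le N$.
Write $f_z=f(\cdot,z)$.

\begin{lemma}\label{lem:mixed}
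Let $h_1,h_2:U\to[-1,1]$, and for each $z\in U$ let $h_{3,z},\dots,h_{L,z}:U\to[-u,u]$.
Then
\[\EE_{z\in U}\EE_{x\in U^L}\Big|[x;h_1f_z]\,[x;h_2]\prod_{l=3}^L[x;h_{l,z}]\Big|\le u^L\eta M.\]
\end{lemma}
\begin{proof}
By \eqref{eq:swap}, every function $h$ satisfies
\begin{equation}\label{eq:sup}
\EE_{x\in U^L}[x;h]^L\le\|h\|_\infty^LM.
\end{equation}
Put $a=[x;h_2]$, $b=[x;h_1f_z]$ and $\Delta=\EE_x(\EE_zb^2)^{L/2}$.
Expanding $\Delta$, averaging over $x$ and applying H\"older's inequality gives
\begin{align*}
\Delta&=\EE_{y\in U^L}[y]^L\prod_{l=1}^Lh_1(y_l)\prod_{j=1}^{L/2}[y_{2j-1},y_{2j}]\\
&\le u^{L-2}\,\EE_y[y]^L\,\big|[y_1,y_2]\big|
\le u^{L-2}M^{1-1/L}\big(\EE_y[y]^L[y_1,y_2]^L\big)^{1/L}.
\end{align*}
For fixed $y_1,y_2$, using $|[x]|\le u^L$, we have
\[\EE_{y_3,\dots,y_L}[y]^L=\EE_{x\in U^L}[x]^{L-2}\prod_if(x_i,y_1)f(x_i,y_2)\le u^{L(L-2)}N.\]
As $\EE[y_1,y_2]^L\le N$, it follows that $\Delta\le u^{2L}M^{1-1/L}N^{2/L}\le u^{2L}\sigma^{1/L}M$.
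By H\"older's inequality and \eqref{eq:sup},
\[\EE\,a^{L-2}b^2\le M^{1-2/L}\Delta^{2/L}\le u^L\sigma^{2/L^2}M,\qquad \EE\,a^2b^{L-2}\le u^LM.\]
So $\EE|ab|^{L/2}\le u^L\sigma^{1/L^2}M$ by Cauchy--Schwarz.
We conclude with H\"older's inequality, using the exponent $L/2$ for $ab$, and the exponent $L$ together with \eqref{eq:sup} for each of the other $L-2$ factors.
\end{proof}

Now let $m\ge1$ and choose $z=(z_1,\dots,z_m)\in U^m$ uniformly.
For $S\subseteq\{1,\dots,m\}$ put $f_S=\prod_{j\in S}f_{z_j}$, and let
\[g=\prod_{j=1}^m(1+f_{z_j})=\sum_Sf_S.\]
This is $u^m$ times the indicator function of the common neighbourhood of $z$.
We use $\approx$ and $\lesssim$ for equality and inequality up to an additive error $(2u)^{Cm}\eta M$, where $C$ depends only on $L$.

Expanding $\EE_zt_{L,L}(g,g)$ gives $2^{2Lm}$ terms.
Each of them has the form
\[\EE_{x,y,z}\prod_{i,l}f(x_i,y_l)\prod_{j=1}^m\Big(\prod_{i\in I_j}f(x_i,z_j)\prod_{l\in I'_j}f(y_l,z_j)\Big)\]
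for some sets $I_j,I_j'\subseteq\{1,\dots,L\}$.
Call a term \textit{mixed} if one of these sets is a nonempty proper subset.
By symmetry we may suppose that it is $I'_j$.
Fix the entries of $z$ other than $z_j$, average over $y$, and bound the factors $f(x_i,z_{j'})$ by $u$ in absolute value.
After rescaling, Lemma \ref{lem:mixed} bounds the absolute value of the term by $u^{2Lm}\eta M$.
So \textit{the mixed terms are $\approx0$, even in total}.
The other terms are
\[a(B,S)=\EE_z\EE_{x\in U^L}[x;f_S]^L\prod_{j\in B}\prod_{i=1}^Lf(x_i,z_j),\]
where $B,S\subseteq\{1,\dots,m\}$.
Note that $a(B,S)=a(S,B)$ and $a(\emptyset,\emptyset)=P(U)$.

\begin{lemma}\label{lem:dense}
If $m=1$ and $p>1/2$, then
\[\EE_zt_{L,L}(g,g)\lesssim\big(1+3(2-2p)^{L-1}\big)P(U).\]
\end{lemma}
\begin{proof}
Here $|f|\le1$, so $a(\{1\},\{1\})\le a(\emptyset,\{1\})=a(\{1\},\emptyset)$, and
\[a(\{1\},\emptyset)\le\EE_{z,x}[x]^L\prod_{i=1}^{L-1}|f(x_i,z)|.\]
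Checking the two values of $f$ shows that $|f|=(2-2p)+(1-2p)f$.
Substitute this and expand.
One term is $(2-2p)^{L-1}P(U)$, and all others are mixed terms with coefficients in $[-1,1]$.
Adding up the four terms $a(B,S)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:parts}
If $L=4$, then $\EE_zt_{4,4}(g,g)\lesssim2u^{m+1}P(U)$ for all $p$ and $m$.
\end{lemma}
\begin{proof}
Suppose that $j\in B\setminus S$ and $j'\in S$.
Averaging over $z_j$ turns $\prod_if(x_i,z_j)$ into $[x]$.
Since $|[x;f_S]|\le u^{m+4}$, we get
\[|a(B,S)|\le u^{5m}\,\EE\,|[x]|\,|[x;f_S]|^3\approx0\]
by Lemma \ref{lem:mixed}, applied to the vertex $z_{j'}$.
By symmetry, $a(B,S)\approx0$ unless $B=\emptyset$, $S=\emptyset$ or $B=S$.

We bound the surviving terms by using $0\le1+f\le u$.
First,
\begin{align*}
\sum_Ba(B,\emptyset)&\approx\EE\,[x]^4\prod_{j=1}^m\prod_{i=1}^4(1+f(x_i,z_j))\\
&\le u^m\,\EE\,[x]^4\prod_{j=1}^m\prod_{i=1}^3(1+f(x_i,z_j))\approx u^mP(U),
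\end{align*}
because all terms but one in the last expansion are mixed.
Second, for $S\ne\emptyset$,
\[a(\emptyset,S)+a(S,S)\approx\EE\,[x;f_S]^4\prod_{j\in S}\prod_{i=1}^4(1+f(x_i,z_j)).\]
Bound one factor $1+f(x_i,z_j)$ by $u$ and expand the rest.
The terms that are not mixed are $a(B,S)$ with $B\subsetneq S$, and only $B=\emptyset$ survives.
Hence $a(\emptyset,S)+a(S,S)\lesssim u\,a(\emptyset,S)$.
Summing over $S\ne\emptyset$ and using the first estimate again, we obtain the bound $(u^m+u^{m+1})P(U)$.
\end{proof}

Call $\kappa\ge1$ \textit{admissible} for $(L,m,p)$ if $\EE_zt_{L,L}(g,g)\lesssim\kappa P(U)$ holds for every $\sigma$, every balanced pair and every good set.
The next lemma iterates such an estimate.

\begin{lemma}\label{lem:process}
There is a constant $C_1=C_1(L)$ with the following property.
Let $t\ge2$ and $0<\eps\le1/2$, and define $\delta$ and $\sigma$ by
\[\delta=\frac{\eps}{C_1mt^2},\qquad \sigma^{2/L^3}=\Big(\frac{\delta}{(2u)^m}\Big)^{C_1}.\]
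Let $\kappa$ be admissible and $\kappa'\ge u^m$.
Suppose that $(M_j,N_j)=(\kappa^jM_0,\kappa'^jN_0)$ is balanced for $0\le j\le t$, and that $P(V)\le\delta M_0$ and $Q(V)\le\delta N_0$.
Then there are at least
\[(1-\eps)\,n^{mt}p^{m^2\binom t2}\]
sequences of $t$ tuples in $V^m$ such that entries of different tuples are adjacent and the $mt$ entries have at least $p^{mt}n/2$ common neighbours.
If $p\le1/2$, we may also require the entries to be distinct.
\end{lemma}
\begin{proof}
We first analyse one step.
Let $U$ be good for $(M,N)=(M_j,N_j)$ and let $z\in U^m$ be uniform.
Put $U'=\{x\in U:[x]\le\delta/m\}$, let $U_z$ be the set of common neighbours of $z$ in $U'$, and let $g'=g1_{U'}=u^m1_{U_z}$.
All error estimates below hold once $C_1$ is large in terms of $L$.

By \eqref{eq:swap} we have $\EE_{x\in U}[x]^L=\EE_{y\in U^L}[y]\le N^{1/2}\le\sigma$, so $|U\setminus U'|\le(m/\delta)^L\sigma|U|$.
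Similarly, for $S\neq\emptyset$,
\[\EE_z\big(\EE_xf_S(x)\big)^L=\EE_{y\in U^L}[y]^{|S|}\le u^{Lm}\sigma.\]
By Markov's inequality, with probability at least $1-\delta$ we have $|\EE_xf_S(x)|\le\delta2^{-m}$ for all $S\ne\emptyset$.
In this case we call $z$ \textit{normal}, and then
\begin{equation}\label{eq:size}
\frac{|U_z|}{p^m|U|}=\EE_xg'(x)\ge1-\delta-u^m(m/\delta)^L\sigma\ge1-2\delta.
\end{equation}

Monotonicity and admissibility give
\begin{equation}\label{eq:P}
\EE_zt_{L,L}(g',g')\le\kappa P(U)+\delta M.
\end{equation}
For $x\in U^2$ write $[x;g]=[x]+b$, where $b=\sum_{S\ne\emptyset}[x;f_S]$.
By monotonicity and convexity,
\[t_{2,L}(g',g')\le\EE_{x\in U^2}\,g'(x_1)g'(x_2)\Big((1+\delta)^{L-1}[x]^L+(2/\delta)^{L-1}b^L\Big).\]
The definition of $U'$ gives $\EE_zg'(x_1)g'(x_2)\le u^m(1+\delta/m)^m\le u^me^\delta$.
For $S\ne\emptyset$, H\"older's inequality and $M\le\sigma N$ give
\[\EE_{z,x}[x;f_S]^L=\EE_{y\in U^L}[y]^{2+|S|}\le u^{Lm}\,\EE_y|[y]|^3\le u^{Lm}\sigma^{1/(L-2)}N.\]
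Since $g'\le u^m$, we conclude that
\begin{equation}\label{eq:Q}
\EE_zt_{2,L}(g',g')\le(1+\delta)^{L-1}e^\delta u^mQ(U)+\delta N.
\end{equation}

Now start with $U_0=V$ and repeat this step $t$ times, obtaining $U_0\supseteq\dots\supseteq U_t$.
Put
\[\Phi_j=P(U_j)/M_j+Q(U_j)/N_j.\]
The process \textit{fails} if a chosen tuple is not normal or if some $\Phi_j$ exceeds $1$.
When $p\le1/2$ it also fails if a vertex is chosen twice.
In that case $|f|\ge1$, so the pairs $x_1=x_2$ show that $1/|U_j|\le Q(U_j)\le\sigma^2$, and a repetition has probability at most $m^2t\sigma^2\le\delta$ in each step.
From the moment of failure on, redefine $\Phi_j=1$.

Until failure, $U_j$ is good.
For normal $z$, the values $P(U_z)$ and $Q(U_z)$ are $t_{L,L}(g',g')$ and $t_{2,L}(g',g')$ divided by $(\EE g')^{2L}$ and $(\EE g')^{L+2}$ respectively.
So \eqref{eq:size}, \eqref{eq:P} and \eqref{eq:Q} give $\EE\Phi_{j+1}\le\EE\Phi_j+O_L(\delta)$.
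As $\Phi_0\le2\delta$, the probability of failure is at most $\EE\Phi_t=O_L(t\delta)\le\eps/2$.

In a successful run $|U_j|\ge(1-2\delta)^jp^{mj}n$ for all $j$, and the probability of this run is $\prod_{j<t}|U_j|^{-m}$.
The number of successful runs is therefore at least
\[(1-\eps/2)(1-2\delta)^{m\binom t2}n^{mt}p^{m^2\binom t2}\ge(1-\eps)n^{mt}p^{m^2\binom t2}.\]
In each of them $U_t$ consists of at least $p^{mt}n/2$ common neighbours.
\end{proof}

Suppose that $G$ is an $(n,d,\lambda)$-graph and $p=d/n$.
The eigenvalues of the matrix $f/n$ are $0$ and $\lambda_i/d$, where $\lambda_i$ runs over the nontrivial eigenvalues of $G$.
As $\sum\lambda_i^2\le nd$, on $V$ we have $t_{2,2}(1,1)=\sum(\lambda_i/d)^4\le u(\lambda/d)^2$.
Bounding the surplus factors trivially gives $P(V),Q(V)\le u^{L^2}(\lambda/d)^2$.
Given an admissible $\kappa\ge u^m$, take $\kappa'=\kappa$, $N_j=\sigma^2\kappa^{j-t}$ and $M_j=\sigma N_j$.
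These pairs are balanced, so Lemma \ref{lem:process} applies when $u^{L^2}(\lambda/d)^2\le\delta\sigma^3\kappa^{-t}$.
For a suitable $C_2=C_2(L)$ this follows from
\begin{equation}\label{eq:spectral}
(\lambda/d)^2\le\Big(\frac{\eps}{t(2u)^m}\Big)^{C_2}\kappa^{-t}.
\end{equation}

\begin{theorem}\label{thm:dense}
For every $\gamma>0$ there is a constant $C$ such that the following holds for all $k\ge2$ and $0<\eps\le1/2$.
A loopless $(n,d,\lambda)$-graph with density $p\ge1/2+\gamma$ and
\[\lambda/d\le(\eps/k)^C\,p^{k/2}\]
contains at least $(1-\eps)n^kp^{\binom k2}$ labelled copies of $K_k$.
\end{theorem}
\begin{proof}
Choose an even $L\ge4$ with $6(1-2\gamma)^{L-2}\le1$.
Then $3(2-2p)^{L-1}\le1-p\le u-1$, so by Lemma \ref{lem:dense} the value $\kappa=u$ is admissible for $m=1$.
Take $t=k$.
Since $2u\le4\le k/\eps$, our assumption with $C=C_2$ implies \eqref{eq:spectral}.
\end{proof}

For fixed $p>1/2$ and $\lambda=O(\sqrt d)$ this gives a clique of order $\log_{1/p}n-O(\log\log n)$.
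Passing to the complement, an optimally pseudorandom graph of fixed density $p<1/2$ has an independent set of order $\log_{1/(1-p)}n-O(\log\log n)$.

\begin{remark}\label{rem:half}
Theorem \ref{thm:dense} fails at density $1/2+o(1)$.
Join two distinct vectors of $\FF_2^{2r}$ if their sum is singular for a fixed elliptic quadratic form.
This affine polar graph has $n=2^{2r}$, $p=1/2-O(2^{-r})$ and $\lambda=2^{r-1}+1$ (see \cite{BVM}).
Every clique through $0$ lies in one of the $\prod_{i=2}^r(2^i+1)$ maximal totally singular subspaces, and these have dimension $r-1$.
So the number of labelled copies of $K_{r+1}$ is at most
\[n\,2^{r(r-1)}\prod_{i=2}^r(2^i+1)\le(0.8+o(1))\,n^{r+1}p^{\binom{r+1}2},\]
although $r+1$ is only about $\frac12\log_2n$.
\end{remark}

We now turn to sparse graphs.
Let $K_{m\times t}$ be the complete $t$-partite graph with parts of size $m$.

\begin{theorem}\label{thm:parts}
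There is an absolute constant $C$ such that the following holds for all $m\ge1$, $t\ge2$ and $0<\eps\le1/2$.
An $(n,d,\lambda)$-graph with density $p\le1/2$ and
\[(\lambda/d)^2\le(\eps p^m/t)^C\,2^{-t}p^{(m+1)t}\]
contains at least $(1-\eps)n^{mt}p^{m^2\binom t2}$ labelled copies of $K_{m\times t}$, each of them with at least $p^{mt}n/2$ common neighbours.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:parts}, $\kappa=2u^{m+1}$ is admissible for $L=4$.
Since $2u\le u^2$, our assumption with $C=2C_2$ implies \eqref{eq:spectral}.
\end{proof}

For example, $K_k$ minus a perfect matching is forced in optimally pseudorandom graphs by density $n^{-1/(3k/2+O(1))}$.
Larger parts bring the exponent down to that of \cite{BIP}.

\begin{corollary}\label{cor:join}
There is an absolute constant $C'$ with the following property.
Let $H$ be a graph with $k$ vertices and chromatic number $\chi$, and let $F$ be the join of $H$ with an independent set of fixed size $T$.
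For large $n$, every optimally pseudorandom graph with
\[n^{-1/(k+C'\sqrt{k\chi})}\le p\le1/2\]
contains $F$.
If $T>(k-1)!$, there are optimally pseudorandom $F$-free graphs of density $\Theta(n^{-1/k})$.
\end{corollary}
\begin{proof}
Let $m=\lceil\sqrt{k/\chi}\,\rceil$ and $t=\lfloor\chi+k/m\rfloor$.
Splitting the colour classes shows that $H\subseteq K_{m\times t}$, and $(m+1)t+Cm+1=k+O(\sqrt{k\chi})$.
As $(\lambda/d)^2=O(1/(pn))$, Theorem \ref{thm:parts} applies for large $C'$ and $n$, and moreover $p^{mt}n\to\infty$.

For the last statement, note that $F\supseteq K_{k,T}$.
For every prime power $q$, the projective norm graph of Alon, R\'onyai and Szab\'o \cite{ARS} is $K_{k,(k-1)!+1}$-free, with $n=q^{k-1}(q-1)$ and $d=q^{k-1}-1$.
Szab\'o \cite{Szabo} proved that its nontrivial eigenvalues have absolute value at most $q^{(k-1)/2}$.
\end{proof}

Finally, we obtain $K_k$ itself in sparse graphs if $P(V)$ is about as small as in a random graph.

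\begin{theorem}\label{thm:four}
There is an absolute constant $C$ such that the following holds for all fixed $k\ge2$ and $K\ge1$.
Let $p\le1/2$, and let $G$ be a $K_k$-free graph in which the number of common neighbours of every set $S$ of at most four vertices differs from $p^{|S|}n$ by at most $K\sqrt n$.
Then $p=O(n^{-1/(k+C)})$.
\end{theorem}
\begin{proof}
Take $L=4$.
If some vertex occurs exactly once in $x\in V^4$, expand $[x]$ in terms of common neighbourhoods.
The main terms cancel, so $|[x]|\le16u^4K/\sqrt n$.
The other tuples form a fraction at most $3/n^2$ and satisfy $|[x]|\le u^4$.
Hence $P(V)=O(u^{16}/n^2)$, and $Q(V)\le P(V)^{1/2}$ by Cauchy--Schwarz.

Let $m=1$, $t=k$ and $\eps=1/2$.
Put $\kappa=2u^2$, $\kappa'=\sqrt2u$, $N_j=\sigma^2\kappa'^{\,j-k}$ and $M_j=N_j^2/\sigma$.
These pairs are balanced, and $\kappa$ is admissible by Lemma \ref{lem:parts}.
So Lemma \ref{lem:process} would produce a $K_k$ if $P(V)\le(\delta N_0)^2$.
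Since $\delta N_0=\Omega(p^{k+C_3})$ for an absolute constant $C_3$, we must have $n=O(u^{k+C_3+8})$.
\end{proof}

\section{Conclusion}
Our results suggest that optimally pseudorandom $K_k$-free graphs have density at most $n^{-1/((1+o(1))k)}$, which would make the construction of \cite{BIP} asymptotically best possible.
We have not proved this.
Corollary \ref{cor:join} shows that any much denser example still contains $K_k$ minus a graph of bounded degree, and Theorem \ref{thm:four} shows that it has irregular common neighbourhoods of at most four vertices.

The first case to try is density $1/2$, where the question is whether every optimally pseudorandom graph has a clique of order $(1-o(1))\log_2n$.
Remark \ref{rem:half} indicates the difficulty.
The affine polar graph has very large cliques, but beyond order about $\frac12\log_2n$ they are all affinely dependent, and their number is no longer the random one.
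A proof would have to find such degenerate cliques without being given the underlying geometry.

\end{document}
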